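\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}

\title{The Optimal Height Gap from a Supersingular Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$ with supersingular reduction at a prime $p\ge5$. We show that the positive values of the Weil height on the torsion field of $E$ are at least $c(\log p)/p^2$, with $c>0$ absolute, and at least $\log(p/2)/(p^2+1)$ if $p$ exceeds an absolute constant. Nothing is assumed about the Galois image. The bound holds in a larger field, where it is asymptotically sharp. It extends to several curves and to number fields. The main tool is a new height inequality for ramified Galois extensions whose degree is bounded by a power of $p$.
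\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be the absolute logarithmic Weil height. For a field $F\subset\Qbar$ we write $\epsilon(F)$ for the infimum of the positive values of $h$ on $F$. In the terminology of Bombieri and Zannier \cite{BZ}, the field has the Bogomolov property if $\epsilon(F)>0$.

Habegger \cite{Hab} proved that $\Q(E_{\tors})$ has this property for every elliptic curve $E$ over $\Q$. He raised the problem of making the bound explicit and asked how it depends on $E$. His proof works at one prime $p$ of supersingular reduction. On the field generated by the torsion of order prime to $p$ it gives the bound $\log(p/2)/(p^2+1)$. The torsion of $p$-power order causes a considerable loss. Our first result removes this loss.

\begin{theorem}\label{thm:Q}
There are effective absolute constants $c>0$ and $p_0$ with the following property. If $E$ is an elliptic curve over $\Q$ with good supersingular reduction at $p\ge5$, then
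\[
\epsilon(\Q(E_{\tors}))\ge c\,\frac{\log p}{p^2},
\qquad\text{and}\qquad
\epsilon(\Q(E_{\tors}))\ge\frac{\log(p/2)}{p^2+1}\quad\text{if }p\ge p_0 .
\]
\end{theorem}

By Elkies \cite{Elkies}, every $E$ over $\Q$ has infinitely many such primes.

We prove this in a setting where it cannot be improved. The following notation is kept throughout. Let $K$ be a number field of degree $d$, let $p\ge5$ be a prime, and put $q=p^2$. Let $\Q_q$ be the unramified quadratic extension of $\Q_p$. Let $v$ be a place of $K$ above $p$ with $K_v\subset\Q_q$, and put $\delta=[K_v:\Q_p]/d$. We consider elliptic curves $E_1,\dots,E_g$ over $K$, where $g\ge1$, each satisfying the following condition.
\begin{enumerate}
\item[(S)] The curve has good reduction at $v$, and the $q$-Frobenius endomorphism of the reduction is $[p]$ or $[-p]$.
\end{enumerate}
If $K_v=\Q_p$, this just means good supersingular reduction. In general it follows from good supersingular reduction if the reduced $j$-invariant is not $0$ or $1728$, see Lemma 3.2 of \cite{Hab}.

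Let $\CC$ be the compositum of all finite Galois extensions of $K$ that are unramified at $v$ and in whose Galois group the $q$-Frobenius at $v$ is central. It contains the prime-to-$p$ torsion of every curve satisfying (S). So
\[
L=\CC(E_1[p^\infty],\dots,E_g[p^\infty])
\]
contains the torsion fields of all the $E_i$. We show that passing from $\CC$ to $L$ creates no small points, apart from the obvious ones.

\begin{theorem}\label{thm:structure}
Let $\eta>0$ and suppose that $p$ exceeds an effective constant depending only on $d,g,\eta$. If $\alpha\in L^\times$ and $h(\alpha)<p^{-1-\eta}$, then $\alpha$ is the product of an element of $\CC$ and a root of unity of $p$-power order.
\end{theorem}

\begin{theorem}\label{thm:sharp}
There are effective constants $c>0$ and $p_0$, depending only on $d$ and $g$, such that
\[
\epsilon(L)\ge c\,\frac{\log p}{p^2},
\qquad\text{and}\qquad
\epsilon(L)\ge\frac{\delta\log p-\log2}{p^2+1}\quad\text{if }p\ge p_0 .
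\]
Conversely, $\epsilon(L)\le(\delta\log p+c_K)/(p^2-1)$, where $c_K$ depends only on $K$ and $c_\Q=0$.
\end{theorem}

So for $K=\Q$ and fixed $g$ we have $\epsilon(L)\sim(\log p)/p^2$ as $p\to\infty$, uniformly in the curves.

Let us compare these statements with earlier work. The model for all results of this kind is the theorem of Amoroso and Dvornicich \cite{AD} on abelian extensions of $\Q$. Amoroso and Zannier \cite{AZ} gave a uniform version over number fields. The Bogomolov property of $\CC$ is a case of a theorem of Amoroso, David, and Zannier \cite{ADZ}.

The closest result is due to Frey \cite{Frey1}, who made Habegger's theorem explicit. She obtained
\[
\epsilon(\Q(E_{\tors}))\ge\frac{(\log p)^5}{10^{21}p^{44}}
\]
if $p\ge5$ is supersingular and the Galois representation on $E[p]$ is surjective. Theorem \ref{thm:Q} lowers the exponent from $44$ to $2$ and drops surjectivity. Unlike Frey, we do not compute our constants. In \cite{Frey2} she treated base fields with uniformly bounded local degrees.

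Sahu \cite{Sahu} considered elliptic curves over number fields with a real embedding. Amoroso and Terracini \cite{AT}, Conti and Terracini \cite{CT}, and Conti, Piras, and Terracini \cite{CPT} extended the method to other Galois representations, see the survey \cite{Ter}.

We now outline the proof. In the works just cited one picks an element $\tau$ of a ramification group and compares $\tau(\alpha)$ with $\alpha$. These numbers are close only at a small proportion of the places above $p$, governed by the conjugacy class of $\tau$. This costs a power of $p$, and the power grows with $g$.

We use all places above $v$ at once. Let $H$ be the normal closure of the last ramification group. Its order is at most a fixed power of $p$. We form a determinant with rows indexed by elements of $H$, whose columns are monomials in the $p$-th powers of several products of conjugates of $\alpha$. In a sufficiently ramified local field, $p$-th powers span only a small part of the ring of integers modulo $p^{1/2}$. So the determinant is small at every place above $v$. A theorem of Amoroso and Viada \cite{AV} allows us to make it non-zero. With enough variables the monomials have degree below $p^\eta$, so the size of $H$ no longer affects the exponent.

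With one variable and without $p$-th powers, this is the familiar comparison of heights and discriminants, cf.\ Silverman \cite{Sil}. The idea of profiting from many multiplicatively independent conjugates is due to Amoroso and David \cite{ADa}, see also Amoroso and Masser \cite{AM}. We remove roots of unity by a device from \cite{AZ} and \cite{Hab}.

Habegger asked whether $\epsilon(\Q(E_{\tors}))$ is bounded from below independently of $E$. We do not settle this. The examples proving sharpness in Theorem \ref{thm:sharp} lie in $\CC$, and there is no reason for them to lie in $\Q(E_{\tors})$. Nor can we dispense with the supersingular place, as the conjecture on arbitrary abelian varieties recorded in \cite{Ter} would require. We can show that curves with a small gap are very rare.

\begin{corollary}\label{cor:density}
Consider the curves $y^2=x^3+ax+b$ with integers $|a|\le X^2$ and $|b|\le X^3$, and let $X\to\infty$. Those with $\epsilon(\Q(E_{\tors}))<t$ have upper density at most $\exp(-t^{-1/4+o(1)})$ as $t\to0$.
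\end{corollary}

Section \ref{sec:prelim} collects facts on heights and local fields. Section \ref{sec:inertia} treats the inertia group and its conjugates. In Section \ref{sec:general} we choose the products of conjugates that enter the determinant, which is estimated in Section \ref{sec:det}. These two sections do not involve elliptic curves. The theorems and the corollary are proved in Section \ref{sec:descent}.

\section{Preliminaries on Heights and Local Fields}\label{sec:prelim}

We fix an embedding $\Qbar\subset\Qbar_p$ that induces $v$ on $K$. The valuation $\nu$ of $\Qbar_p$ is normalized by $\nu(p)=1$, as are all valuations above $p$. We write $\Z_q$ for the integers of $\Q_q$, and $\mu_{p^\infty}$ for the roots of unity of $p$-power order.

\subsection{Heights}
The weight $n_w$ of a place $w$ of a number field $F$ is its local degree divided by $[F:\Q]$. If $F\supset K$, the places above $v$ have total weight $\delta$. For $y\in F^n$ we put
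\[
\|y\|_w=\max\{1,|y_1|_w,\dots,|y_n|_w\},\qquad h(y)=\sum_wn_w\log\|y\|_w,
\]
where $|\cdot|_w$ extends a standard absolute value of $\Q$. Then $h(y)\le\sum_ih(y_i)$, and $h$ is invariant under conjugation.

The next lemma is standard, cf.\ \cite{ADZ} and Section 5 of \cite{Hab}.

\begin{lemma}\label{lem:product}
Let $F/K$ be a finite Galois extension and let $F_w$ be the closure of $F$ in $\Qbar_p$. Suppose $\tau\in\Gal(F_w/K_v)$ has at most $C$ conjugates in $\Gal(F/K)$. Let $a,j\ge1$ and $i\ge0$ be integers with $\nu(\tau(z)-z^a)\ge p^{-i}$ for all integral $z\in F_w$, and put $m=p^{i+j-1}$. If $\gamma\in F^\times$ and $\tau(\gamma)^m\ne\gamma^{am}$, then
\[
(a+1)m\,h(\gamma)\ge\frac{j\delta}{C}\log p-\log2 .
\]
\end{lemma}

\begin{proof}
If $x,y$ are integral and $\nu(x-y)\ge t$, then $\nu(x^p-y^p)\ge\min\{pt,t+1\}$. Hence $\nu(\tau(z)^m-z^{am})\ge j$ for integral $z$.

Put $x=\tau(\gamma)^m$ and $y=\gamma^{am}$, and let $\rho$ commute with $\tau$. Taking $z=\rho(\gamma)$ or $z=\rho(\gamma)^{-1}$, we obtain
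\[
|x-y|_u\le p^{-j}\|x\|_u\|y\|_u
\]
at the place $u$ given by $\nu\circ\rho$. These places have total weight at least $\delta/C$. At the other places the inequality holds with $p^{-j}$ replaced by $1$ if $u$ is finite, and by $2$ if $u$ is infinite. Now apply the product formula to $x-y$.
\end{proof}

Our zero estimate is the following consequence of Theorem 1.2 of \cite{AV}.

\begin{theorem}[Amoroso, Viada]\label{thm:AV}
For each $n\ge2$ there is an effective $\kappa\ge1$ with the following property. Let $f\in\Qbar[X_1,\dots,X_n]$ be non-zero of degree at most $r$, where $r\ge1$, and put $\theta=\kappa r(\log 3r)^\kappa$. The zeros of $f$ in $\Gm^n(\Qbar)$ of height at most $1/\theta$ lie in a union of at most $\theta^n$ translates of proper subtori.
\end{theorem}

Points count here as translates of the trivial subtorus.

\subsection{Local Fields}
The smallness of our determinant comes from the following observation.

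\begin{lemma}\label{lem:powers}
Let $\Lambda/\Lambda_0$ be a totally ramified extension of degree $e$ between finite extensions of $\Q_p$, with rings of integers $\OO\supset\OO_0$. Suppose its different has valuation at least $1/2$. Let $x_0,\dots,x_n\in\OO$ and let $j\ge1$ be an integer. There is a subset of $\OO$ with at most $\lceil e/p\rceil j^{n+2}$ elements such that each element of $\OO_0[x_0^p,\dots,x_n^p]$ is an $\OO_0$-linear combination of them plus an element of valuation at least $j/2$.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer of $\Lambda$, with minimal polynomial $f=\sum_{i=0}^ea_iX^i$ over $\Lambda_0$. The different is generated by $f'(\pi)=\sum_iia_i\pi^{i-1}$. The non-zero terms of this sum have distinct valuations. So $\nu(a_i\pi^i)\ge1/2$ whenever $p\nmid i$.

Put $f_0=\sum_{p\mid i}a_iX^{i/p}$ if $p\mid e$, and $f_0=X^{\lceil e/p\rceil}$ otherwise. In both cases $f_0$ is monic of degree $\lceil e/p\rceil$, and $u_{n+1}=f_0(\pi^p)$ has valuation at least $1/2$.

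As $\OO=\OO_0[\pi]$, we can write $x_i^p=g_i(\pi^p)+u_i$ with $g_i\in\OO_0[X]$ and $u_i\in p\OO$. By repeated division by $f_0$, every element of $\OO_0[x_0^p,\dots,x_n^p]$ is an $\OO_0$-linear combination of products
\[
\pi^{pa}u_0^{b_0}\cdots u_{n+1}^{b_{n+1}}\quad\text{with}\quad0\le a<\lceil e/p\rceil .
\]
Such a product has valuation at least $j/2$ unless all $b_i$ are less than $j$.
\end{proof}

\section{Supersingular Reduction and the Inertia Group}\label{sec:inertia}

Let $G\subset\GL_2(\Z_p)^g$ be the image of $\Gal(L/K)$ acting on the $p$-adic Tate modules of the $E_i$. Then $\Gal(L/K)$ embeds into $\Gal(\CC/K)\times G$. Let $I\subset\Gal(L/K)$ be the inertia group of $\nu$.

\begin{lemma}\label{lem:LT}
We can identify $I$ with $\Z_q^\times$, and each Tate module with $\Z_q$, so that $I$ acts by multiplication. Moreover, the following hold.
\begin{enumerate}
\item[(i)] The subgroup $\Z_p^\times$ of $I$ is central in $\Gal(L/K)$. Its element $2$ acts on $\mu_{p^\infty}$ by $\zeta\mapsto\zeta^4$.
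\item[(ii)] The decomposition group contains a central element $\phi$ of $\Gal(L/K)$ that induces $x\mapsto x^q$ on the residue field.
\item[(iii)] A Galois subextension of $L/K$ that is unramified at $v$ lies in $\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varpi_i=\pm p$ be the $q$-Frobenius of the reduction of $E_i$. On the formal group of $E_i$ over $\Z_q$, the series $[\varpi_i](T)$ has linear term $\varpi_iT$ and is congruent to $T^q$ modulo $p$. So this formal group is a Lubin--Tate group for the uniformizer $\varpi_i$ of $\Q_q$, as in Section 3 of \cite{Hab}. It contains $E_i[p^\infty]$.

Thus $L\Q_q/\Q_q$ is abelian. By Chapter V, \S5 of \cite{Neu}, the norm residue symbol of $u\varpi_i^m$, with $u\in\Z_q^\times$, acts on $E_i[p^\infty]$ as $u^{-1}$. This gives the identifications. Elements of $\Z_p^\times\subset I$ are trivial on $\CC$ and scalar on each Tate module, so they are central. The Weil pairing gives the rest of (i).

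For (ii) take the norm residue symbol of $p$. It is central on $\CC$ and acts as $\pm1$ on each Tate module. Part (iii) follows from (ii) and the definition of $\CC$.
\end{proof}

Put $U^0=I$ and $U^k=1+p^k\Z_q$ for $k\ge1$.

\begin{lemma}\label{lem:different}
Let $F\subset L$ be finite and Galois over $K$, with closure $F_w$. Suppose $U^k$ has non-trivial image $T$ in $\Gal(F/K)$ and $U^{k+1}$ has trivial image. Then the different of $F_w/F_w^T$ has valuation at least $1/2$.
\end{lemma}

\begin{proof}
Let $t_j$ be the order of the image of $U^j$. The conductor-discriminant formula for the abelian extension $F_w\Q_q/\Q_q$ shows that the different of $F_w/\Q_p$ has valuation $\sum_{j=0}^k(1-1/t_j)$. For $F_w^T$ the same formula holds with $t_j/t_k$ in place of $t_j$. The difference is at least $1-1/t_k$.
\end{proof}

Let $N_k$ be the smallest closed normal subgroup of $\Gal(L/K)$ containing $U^k$. It acts trivially on $\CC$. So we may identify it with the corresponding subgroup of $G$, compatibly with conjugation. The next two lemmas take the place of an open image theorem.

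\begin{lemma}\label{lem:index}
There is an integer $B$, depending only on $g$, with $[N_k:N_{k+1}]\le p^B$ for all $k\ge0$.
\end{lemma}

\begin{proof}
We use Chapters 3, 4, and 9 of \cite{DDMS}. The group $G_1=G\cap(1+p\Mat_2(\Z_p)^g)$ has index at most $p^{4g}$ in $G$. It is a torsion-free pro-$p$ group, and each of its closed subgroups is topologically generated by $4g$ elements. So it has a uniform characteristic subgroup $P$ of index $p^{k_0-1}$, with $k_0$ bounded in terms of $g$.

Let a bar denote images in an arbitrary finite continuous quotient of $G/N_{k+1}$. We must bound the order of $H=\overline{N_k}$.

Suppose $k\ge k_0$. Then $U^k\subset P$. So $H$ is generated by elements of order dividing $p$ in the powerful $p$-group $\overline P$. As $p$ is odd, $H$ has exponent dividing $p$, see \cite{FA}. A maximal abelian normal subgroup of $H$ is its own centralizer, and it is an $\F_p$-vector space of dimension at most $4g$. Hence $\#H\le p^{4g+16g^2}$.

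Now suppose $k<k_0$. Put $Q=P^{p^{k+1}}$ and $Q'=Q^{p^{k+1}}$. The $\Z_p$-module $\mathfrak q=\log Q$ satisfies $[\mathfrak q,\mathfrak q]\subset p^{k+2}\mathfrak q$. So the logarithm gives a $G$-equivariant group isomorphism
\[
Q/Q^{p^{k+2}}\cong\mathfrak q/p^{k+2}\mathfrak q .
\]

Let $\iota$ be the non-trivial automorphism of $\Z_q$, so that $\Mat_2(\Z_p)=\Z_q\oplus\Z_q\iota$. Conjugation by $u\in I$ is trivial on the first summand and is multiplication by $u/\iota(u)$ on the second. Choose a root of unity $s\in I$ with $\iota(s)=-s$. Conjugation by $s$ is an involution, and it splits $\mathfrak q$ into eigenspaces $\mathfrak q^+\oplus\mathfrak q^-$. The part $\mathfrak q^-$ is a $\Z_q$-module because it is stable under $I$.

For $u=1+p^{k+1}s\in U^{k+1}$, the number $u/\iota(u)-1$ is $p^{k+1}$ times a unit. Hence the commutators of $u$ with $Q$, which lie in $N_{k+1}$, cover $p^{k+1}\mathfrak q^-$ modulo $p^{k+2}\mathfrak q$. So $s$ acts trivially on the Frattini quotient of $\overline{Q'}$. Its order is prime to $p$, so it acts trivially on $\overline{Q'}$.

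Any $x\in Q'$ can be written as $x_-x_+$, where $x_-=(xsx^{-1}s^{-1})^{1/2}$ and $x_+$ commutes with $s$. We have just seen that $\overline{x_-}=1$. Moreover, $x_+$ commutes with $I\subset\Z_p[s]$. Thus $\overline{Q'}$ centralizes $\overline I$. Being normal, it centralizes $H$.

The central subgroup $Z=H\cap\overline{Q'}$ of $H$ has index $m\le[G:Q']$, and this is at most a power of $p$ with exponent depending only on $g$. The transfer $x\mapsto x^m$ is a homomorphism on $H$, and $H$ is generated by elements of order dividing $p(q-1)$. So the exponent of the abelian $p$-group $Z$ divides $mp$. Therefore $\#H\le m(mp)^{4g}$.
\end{proof}

\begin{lemma}\label{lem:frattini}
Let $F\subset L$ be finite and Galois over $K$, with ramification index $e\le p/2$ at $v$. Each element of the image of $I$ has at most $2^g$ conjugates in $\Gal(F/K)$.
\end{lemma}

\begin{proof}
Let $t\in I$ have order $q-1$. Then $t^e$ is trivial on $F$, and its order modulo $\Z_p^\times$ is at least $(p+1)/e>2$. So some power $s$ of $t^e$ has order a power of a prime $\ell\ne p$, and has order greater than $2$ modulo $\Z_p^\times$.

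Let $N\subset N_0$ be the closed normal subgroup generated by $s$. It is trivial on $F$. Let $R$ be a Sylow $\ell$-subgroup of $N$ containing $s$; it is finite. By Frattini's argument, each coset of $N$ in $G$ contains an element $x=(x_1,\dots,x_g)$ that normalizes $R$.

The image of $R$ in the $i$-th copy of $\operatorname{PGL}_2(\Q_p)$ is a finite $\ell$-group, hence cyclic or dihedral. It has at most one cyclic subgroup of any given order greater than $2$. So $x_i$ normalizes the algebra $\Q_p[s]=\Q_q$ and induces one of its two automorphisms. This leaves at most $2^g$ possibilities for the conjugate of an element of $I$ by $x$.
\end{proof}

\section{A Point in General Position}\label{sec:general}

In this section and the next we fix an integer $B\ge1$ and $\eta\in(0,1)$, and work with the following objects.

Let $F/F_0$ be a Galois extension of number fields with group $H$. We assume that $\#H\le p^B$ and that $H$ is a continuous quotient of a closed subgroup of $\GL_B(\Z_p)$. Let $\Sigma\subset F^\times$ be a finite $H$-stable set, generating a group $\Gamma$. We assume that the roots of unity in $\Gamma$ lie in $F_0$. Let $M$ be the kernel of the action of $H$ on $V=\Gamma\otimes\Q$. We put
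\[
F_1=F^M,\qquad H_1=H/M=\Gal(F_1/F_0),\qquad D=\#H_1,
\]
and assume $D>1$. The space $V$ is written additively.

\begin{lemma}\label{lem:general}
Let $n\ge1$. There is a constant $C$, depending only on $B,\eta,n$, with the following property. If $p\ge C$, there are $\gamma_1,\dots,\gamma_n\in F_1$, each a product of at most $p^\eta$ elements of $\Sigma\cup\Sigma^{-1}$, such that for every non-zero $(m_1,\dots,m_n)\in\Z^n$ the stabilizer of $\gamma_1^{m_1}\cdots\gamma_n^{m_n}$ in $H_1$ has order at most $C$.
\end{lemma}

\begin{proof}
Put $A=\lceil p^{\eta/2}\rceil$ and $k=n+\lceil(4B+2)/\eta\rceil$, so that $A^{k-n}\ge p^{2B+1}$. Let $m_0$ be the least common multiple of the integers $m$ with $\varphi(m)\le k$, where $\varphi$ is Euler's function. We assume $p>m_0$. Call $\sigma\in H_1$ \emph{long} if $\sigma^{m_0}\ne1$.

A subgroup of $H_1$ without long elements has bounded order. Indeed, only primes $\ell\le m_0$ divide its order. Each of its Sylow subgroups is a quotient of a finite $\ell$-subgroup of $\GL_B(\Z_p)$. The latter is monomial over $\Qbar_p$, so it has an abelian subgroup of index at most $B!$ with $B$ generators. Hence the order in question is at most $(B!\,m_0^B)^{m_0}$.

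It therefore suffices to arrange that
\begin{equation}\label{eq:independent}
(\sigma-1)\gamma_1,\dots,(\sigma-1)\gamma_n\text{ are independent in $V$ for all long $\sigma$.}
\end{equation}

Choose $\Sigma_1\subset\Sigma$ with $b\le\log_2D$ elements such that only the identity of $H_1$ fixes all their images in $V$. This is possible because each new element can be chosen to halve the common stabilizer, at least. Every translate $\rho\Sigma_1$ with $\rho\in H$ has the same property.

Let $\sigma$ be long. For each $\rho$ there is $x\in\rho\Sigma_1$ that is moved in $V$ by $\sigma^{m_0}$. The $k$ vectors $(\sigma-1)\sigma^ix$ with $0\le i<k$ are then independent. For otherwise $x$ would be annihilated by a product of distinct cyclotomic polynomials in $\sigma$ of degree at most $k$, and hence by $\sigma^{m_0}-1$.

Let $W\subset V$ be a subspace of dimension less than $k$. One of these $k$ vectors lies outside $W$. Averaging over $\rho$, we find that a uniformly chosen $(\rho,x)\in H\times\Sigma_1$ satisfies $(\sigma-1)\rho x\notin W$ with probability at least $1/(kb)$.

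Now draw $s=k\lceil kb\log(2kD)\rceil$ elements $x_1,\dots,x_s$ of the form $\rho x$ independently, in $k$ batches of equal size. As long as the vectors $(\sigma-1)x_j$ drawn so far span a space of dimension less than $k$, the next batch fails to enlarge it with probability at most $1/(2kD)$. So we can fix a draw for which, for every long $\sigma$, the $(\sigma-1)x_j$ span a space of dimension at least $k$. Note that $s=O((\log p)^2)$.

We construct the $\gamma_i$ one after the other. Given $\gamma_1,\dots,\gamma_{i-1}$, consider
\[
\gamma=\prod_{j=1}^sx_j^{a_j-a_j'}
\]
with $a_j,a_j'$ independent and uniform in $\{1,\dots,A\}$. Sending $x$ to the character $\mu\mapsto\mu(x)/x$ of $M$ is a homomorphism from $\Gamma$ to a group of order at most $p^B$. Its kernel is $\Gamma\cap F_1$. By the Cauchy--Schwarz inequality, $\gamma\in F_1$ with probability at least $p^{-B}$.

On the other hand, let $\sigma$ be long. At least $k-n$ of the $(\sigma-1)x_j$ are independent modulo the span of $(\sigma-1)\gamma_1,\dots,(\sigma-1)\gamma_{i-1}$. So $(\sigma-1)\gamma$ lies in this span with probability at most $A^{n-k}\le p^{-2B-1}$. There are at most $p^B$ long elements. Hence some $\gamma\in F_1$ avoids all these events, and we take it as $\gamma_i$.

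This gives (\ref{eq:independent}). Finally, $sA\le p^\eta$ for large $p$.
\end{proof}

\section{A Determinant and a First Lower Bound}\label{sec:det}

We keep the notation of the previous section. The exponent in the next proposition does not depend on $B$.

\begin{proposition}\label{prop:det}
Suppose that there is a set of places of $F_1$ above $p$, of total weight at least $1/B$, at which $F_1/F_0$ has ramification index at least $p^\eta$ and different of valuation at least $1/2$. If $p$ exceeds an effective constant depending only on $B$ and $\eta$, then $\Sigma$ contains an element of height at least $p^{-1-2\eta}$.
\end{proposition}

\begin{proof}
Suppose not. We have $p^\eta\le D\le p^B$. Put
\[
n=\lceil2B/\eta\rceil,\qquad r=\bigl\lfloor(Dp^{-\eta/2})^{1/n}\bigr\rfloor,\qquad R=\binom{r+n}{n}.
\]
Then $1\le r\le p^{\eta/2}$ and
\begin{equation}\label{eq:R}
R\ge\frac{(r+1)^n}{n!}\ge\frac{Dp^{-\eta/2}}{n!}.
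\end{equation}
Take $\gamma_1,\dots,\gamma_n$ and $C$ from Lemma \ref{lem:general}, and let $y=(\gamma_1^p,\dots,\gamma_n^p)$. With $\theta$ as in Theorem \ref{thm:AV}, we have for large $p$
\begin{equation}\label{eq:hy}
h(y)\le np^{-\eta}\le1/\theta\le1/r .
\end{equation}

We claim that the $R$ monomials $y^{\mathbf m}$ of degree at most $r$ are linearly independent over $F_0$. Otherwise a non-zero polynomial of degree at most $r$ vanishes at $\sigma(y)$ for all $\sigma\in H_1$. By Theorem \ref{thm:AV}, these points lie in at most $\theta^n$ translates of proper subtori. Some non-trivial Laurent monomial is constant on each translate. So by Lemma \ref{lem:general} a translate contains $\sigma(y)$ for at most $C$ elements $\sigma$. Hence
\[
D\le C\theta^n\le C\kappa^n(\log3r)^{\kappa n}Dp^{-\eta/2},
\]
which is false for large $p$. This proves the claim.

It follows that $R\le D$, and that the $D\times R$ matrix $(\sigma(y^{\mathbf m}))_{\sigma,\mathbf m}$ has a non-zero $R\times R$ minor $\Delta$. Let $S\subset H_1$ index its rows. For each place $w$ of $F_1$ we write
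\[
|\Delta|_w=c_w\prod_{\sigma\in S}\|\sigma(y)\|_w^r .
\]
Then $c_w\le1$ if $w$ is finite. If $w$ is infinite, Hadamard's inequality gives $c_w\le R^{R/2}\le p^{BR/2}$.

Let $w$ be one of the places in the hypothesis, and put $j=B(2B+4)$. We will show that
\begin{equation}\label{eq:cw}
c_w\le p^{-Rj/4}.
\end{equation}
Let $I_w\subset H_1$ be the inertia group and $e$ its order. Let $\Lambda$ be the completion of $F_1$ at $w$, and let $\Lambda_0$ be the fixed field of $I_w$ in $\Lambda$.

Consider the rows indexed by a coset $I_w\rho$. Let $\lambda$ be an element of largest absolute value among $1,\rho(\gamma_1),\dots,\rho(\gamma_n)$. Dividing these $n+1$ numbers by $\lambda$ gives integers $x_0,\dots,x_n$ of $\Lambda$. For $\tau\in I_w$, we divide the row $\tau\rho$ by $\tau(\lambda)^{pr}$, which has absolute value $\|\tau\rho(y)\|_w^r$.

In this block of rows, each column now has the form $(\tau(z))_{\tau\in I_w}$, with $z$ a monomial in $x_0^p,\dots,x_n^p$. The map $z\mapsto(\tau(z))_\tau$ is $\Lambda_0$-linear. We apply Lemma \ref{lem:powers} to each of the $D/e$ blocks. It shows that the rescaled matrix is a sum $X+Y$ of integral matrices, where the entries of $Y$ have valuation at least $j/2$ and
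\[
\operatorname{rank}X\le\frac De\Bigl\lceil\frac ep\Bigr\rceil j^{n+2}\le2Dp^{-\eta}j^{n+2}\le\frac R2 .
\]
The last step uses (\ref{eq:R}) and that $p$ is large. Expand the minor of $X+Y$ by multilinearity in the columns. Every non-zero term has at least $R/2$ columns from $Y$. This proves (\ref{eq:cw}).

The product formula for $\Delta$, divided by $R$, now gives
\[
0\le r\,h(y)+\frac B2\log p-\frac{j}{4B}\log p=r\,h(y)-\log p .
\]
This contradicts (\ref{eq:hy}).
\end{proof}

\section{Descending to the Unramified Subfield}\label{sec:descent}

We return to the field $L$. Call $\gamma\in L^\times$ \emph{reduced} if the group generated by its conjugates over $K$ has no element of order $p$. Let $\sigma_2\in\Gal(L/K)$ be the element $2$ of $I$. The following device is taken from \cite{AZ} and \cite{Hab}.

\begin{lemma}\label{lem:reduced}
If $\alpha\in L^\times$, then $\gamma=\sigma_2(\alpha)/\alpha^4$ is reduced and $3h(\alpha)\le h(\gamma)\le5h(\alpha)$.
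\end{lemma}

\begin{proof}
The inequalities follow from $h(\sigma_2(\alpha))=h(\alpha)$. As $\sigma_2$ is central, every element of the group generated by the conjugates of $\gamma$ has the form $\sigma_2(y)/y^4$. If this is a root of unity, then so is $y$, by the first inequality applied to $y$. By Lemma \ref{lem:LT}(i), the order of $\sigma_2(y)/y^4$ is then prime to $p$.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $0<\eta\le1/2$, and suppose that $p$ exceeds an effective constant depending only on $d,g,\eta$. If $\gamma\in L^\times$ is reduced and $\gamma\notin\CC$, then $h(\gamma)\ge p^{-1-2\eta}$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of conjugates of $\gamma$ over $K$. Let $\Gamma$ be the group they generate, and let $F=K(\Sigma)$. By Lemma \ref{lem:LT}(iii), the ramification index $e$ of $F/K$ at $v$ is greater than $1$.

Let $k\ge0$ be maximal such that $U^k$ acts non-trivially on $F$. Let $H$ be the image of $N_k$ in $\Gal(F/K)$, and let $F_0=F^H$. The roots of unity in $\Gamma$ have order prime to $p$, so they lie in $F_0$. We take $B$ from Lemma \ref{lem:index} and enlarge it so that $B\ge\max\{d,2g\}$. Then $H$ is as in Section \ref{sec:general}, and we define $M$ and $F_1$ as there. The fields $F_0$ and $F_1$ are Galois over $K$, so all places above $v$ behave alike. Their total weight is $\delta\ge1/B$.

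\emph{Case 1: $k\ge1$.} Here $H$ is a $p$-group. Its subgroup $M$ embeds into $\operatorname{Hom}(\Gamma,\Gamma_{\tors})$, which has order prime to $p$. So $F_1=F$. The ramification index of $F/F_0$ above $v$ is at least $p$. Its different has valuation at least $1/2$ by Lemma \ref{lem:different}. Thus Proposition \ref{prop:det} applies.

From now on $k=0$, so the ramification is tame and $F_0/K$ is unramified at $v$. Let $e_1$ be the ramification index of $F_1/K$ at $v$. Let $t$ be the image in $H$ of an element of $I$ of order $q-1$. It generates the inertia group.

\emph{Case 2: $e_1\ge p^\eta$.} The different of $F_1/F_0$ has valuation $1-1/e_1$, and Proposition \ref{prop:det} applies again.

\emph{Case 3: $e\le p/2$.} By Lemma \ref{lem:frattini}, $t$ has at most $2^g$ conjugates. It moves some $\gamma'\in\Sigma$, and $t(\gamma')^p\ne\gamma'^p$ because $\gamma$ is reduced. Lemma \ref{lem:product} with $a=i=j=1$ gives
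\[
2p\,h(\gamma)\ge2^{-g}\delta\log p-\log2 .
\]
So $h(\gamma)\ge1/p$ for large $p$.

\emph{Case 4: $e>p/2$ and $e_1<p^\eta$.} We estimate the valuations of the conjugates of $\gamma$. For $\rho$ uniform in $\Gal(F/K)$, consider the integer $X(\rho)=e\,\nu(\rho(\gamma))$. By the product formula,
\begin{equation}\label{eq:valuations}
2h(\gamma)=\sum_wn_w\bigl|\log|\gamma|_w\bigr|\ge\frac{\delta\log p}{e}\,\mathbf E|X| .
\end{equation}

The element $s=t^{e_1}$ is non-trivial and lies in $M$. For $x\in\Gamma$, the quotient $s(x)/x$ is a root of unity of order prime to $p$. If $\nu(x)=0$, it reduces to $1$ and is therefore $1$. So $s(x)/x$ depends only on $\nu(x)$. The same holds for the powers of $s$.

Choose $\Sigma_1\subset\Sigma$ with $b\le\log_2\#H$ elements whose common stabilizer in $H$ is trivial. As $H$ is normal, $s$ moves an element of $\rho\Sigma_1$ for each $\rho$. Hence $s$ moves $\rho(\gamma)$ with probability at least $1/b$, and $\mathbf E|X|\ge1/b$.

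The element $z=s^{p+1}$ comes from $\Z_p^\times$, so it is central. Its order $m$ satisfies $m\ge e/((p+1)e_1)$. Put $\zeta=z(\gamma)/\gamma$. Then
\[
z(\rho(\gamma))/\rho(\gamma)=\rho(\zeta)\quad\text{for all }\rho .
\]
So $\zeta$ has order $m$, and $X(\rho)$ determines $\rho(\zeta)$. Thus $X$ takes each value with probability at most $1/\Phi$, where $\Phi=\varphi(m)/d$. If $\Phi>2$, then $|X|\ge(\Phi-2)/4$ with probability at least $1/2$. Altogether,
\[
\mathbf E|X|\ge\max\Bigl\{\frac1b,\frac{\Phi-2}{8}\Bigr\}\ge\frac{\varphi(m)}{16bd}.
\]
We have $b\ll\log p$ and $\varphi(m)\gg m/\log p$. So (\ref{eq:valuations}) yields
\[
h(\gamma)\gg\frac{m}{e\log p}\gg\frac1{p^{1+\eta}\log p},
\]
with implied constants depending only on $d$ and $g$. This suffices for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We may assume $\eta\le1$, and we use Proposition \ref{prop:descent} with $\eta/3$ in place of $\eta$. Together with Lemma \ref{lem:reduced}, it shows that $\gamma=\sigma_2(\alpha)/\alpha^4$ lies in $\CC$ if $p$ is large.

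So $\sigma_2$ fixes $\gamma$. This means that $\xi=\sigma_2(\alpha)/\alpha$ satisfies $\sigma_2(\xi)=\xi^4$. Hence $\xi$ has height zero and is a root of unity.

Multiplying $\alpha$ by $\zeta\in\mu_{p^\infty}$ leaves $\gamma$ unchanged and multiplies $\xi$ by $\zeta^3$. As $p\ne3$, we may assume that $\xi$ has order prime to $p$. Then $\alpha^3=\xi/\gamma$ lies in $\CC$. The field $\CC$ is Galois over $K$ and has no root of unity of order $p$, so $\alpha$ is reduced. A second application of Proposition \ref{prop:descent} gives $\alpha\in\CC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\alpha\in L^\times$ have positive height. If $\alpha\in\CC$, we apply Lemma \ref{lem:product} to a Galois subextension of $\CC$ containing $\alpha$, with $\tau=\phi$, $a=q$, $i=0$, and $j=C=1$. We have $\phi(\alpha)\ne\alpha^q$ since the two heights differ. So
\[
h(\alpha)\ge\frac{\delta\log p-\log2}{p^2+1}.
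\]
Let $p$ be large. By Theorem \ref{thm:structure} with $\eta=1/2$, either $h(\alpha)\ge p^{-3/2}$ or $h(\alpha)$ is the height of an element of $\CC$. So the last inequality holds for all $\alpha\in L^\times$ of positive height. This proves both lower bounds for $p\ge p_0$.

For the finitely many remaining $p$, any effective positive lower bound in terms of $p,d,g$ will do. By Lemma \ref{lem:reduced} it is enough to treat a reduced $\gamma$ of positive height. Let $F$ be the Galois closure of $K(\gamma)/K$.

If $U^1$ acts trivially on $F$, the ramification index is less than $q$. Then Lemma \ref{lem:product} applies with $\tau=\phi$, $a=q$, $i=2$, $C=1$, and $j=d$.

Otherwise let $T$ be the last non-trivial image of a group $U^k$. It has order at most $q$. If $\pi$ is a uniformizer of $F_w$, Lemma \ref{lem:different} gives
\[
\sum_{1\ne\tau\in T}\nu(\tau(\pi)-\pi)\ge\frac12 .
\]
So some $\tau\ne1$ in $T$ satisfies $\nu(\tau(z)-z)\ge p^{-3}$ for all integral $z\in F_w$. It has at most $p^B$ conjugates by Lemma \ref{lem:index}. It moves some conjugate $\gamma'$ of $\gamma$. Since $\gamma$ is reduced, it also moves $\gamma'^m$ whenever $m$ is a power of $p$. We apply Lemma \ref{lem:product} to $\gamma'$ with $a=1$, $i=3$, $C=p^B$, and $j=dp^B$.

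In both cases the right-hand side in Lemma \ref{lem:product} is at least $\log(p/2)$. This completes the proof of the lower bounds.

For the upper bound, let $\beta$ be an integer of $K$ that is congruent to $1$ modulo $v$ and has positive height. By Hensel's Lemma, $X^{q-1}-\beta$ splits over $\Q_q$. So the $q$-Frobenius is trivial on its splitting field, and its roots lie in $\CC$. They have height $h(\beta)/(q-1)$.

If $K=\Q$ we take $\beta=1-p$. In general, Minkowski's Theorem provides a non-zero $\beta_0$ in the prime ideal of $v$ whose conjugates are all $O_K(p^\delta)$, and we take $\beta=1+3\beta_0$.
\end{proof}

Theorem \ref{thm:Q} follows on taking $K=\Q$ and $g=1$, because $\Q(E_{\tors})\subset L$.

\begin{proof}[Proof of Corollary \ref{cor:density}]
By Theorem \ref{thm:Q}, a curve with $\epsilon(\Q(E_{\tors}))<t$ has no good supersingular prime $p$ with $5\le p\le Y=(c/t)^{1/2}$.

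By Deuring's formula, cf.\ Section 1 of \cite{Len}, the number of $(a,b)\in\F_p^2$ defining a supersingular elliptic curve is $(p-1)/2$ times the Hurwitz class number of discriminant $-4p$. By Siegel's Theorem this is at least $p^{3/2-o(1)}$. The Chinese Remainder Theorem now bounds the upper density by
\[
\prod_{5\le p\le Y}\bigl(1-p^{-1/2-o(1)}\bigr)\le\exp\bigl(-Y^{1/2-o(1)}\bigr).\qedhere
\]
\end{proof}

\end{document}
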